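# Interference Cancellation Guarantees an Energy-Efficient Equilibrium in Every Network Under Any QoS Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Known guarantees for competitive power allocation under minimum-rate constraints restrict the interference in the network. Without such restrictions, users may raise their powers against each other indefinitely. This work shows that the obstruction comes from the linear receivers of the standard model. We consider a multicarrier uplink with arbitrary channels, any number of users, cells and receive antennas, and arbitrary rate targets. If the access points may cancel interference, the energy-efficiency game always has a Debreu equilibrium with finite powers. The equilibrium can be implemented with single-user codes and successive cancellation, and no user can gain by switching to any other coding scheme. We bound the equilibrium powers by a sharp water-filling expression that does not involve the cross gains. In path-loss networks, we also show that a logarithmic increase in bandwidth makes every equilibrium as energy efficient, for the worst user, as centralized scheduling with linear receivers. This increase is necessary up to a doubly logarithmic factor. Finally, we give two distributed algorithms that converge in every network, one to a feasible allocation and one to an arbitrarily accurate equilibrium.

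## I. INTRODUCTION

Dense heterogeneous networks must deliver a prescribed quality of service (QoS) to many terminals, on a small energy budget and with little coordination between cells. Each user equipment (UE) therefore chooses its own transmit powers. The first question about such a system is whether it has a stable operating point at all.

Non-cooperative game theory has given only conditional answers. On a single carrier, distributed power control converges when the rate targets satisfy a spectral radius condition, and diverges otherwise [2], [3]. On several carriers, the corresponding procedure is iterative water-filling [4]. Pang, Scutari, Facchinei and Wang [5] gave sufficient conditions for the existence and uniqueness of its rate-constrained equilibria. Bacci, Belmega, Mertikopoulos and Sanguinetti [1] extended the model to energy efficiency with circuit power; see also [6].

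All of these conditions limit the cross gains. As explained in [1], Debreu's existence theorem [7] does not apply because the users' best responses are not uniformly bounded. The open issues listed in [1] include multicarrier feasibility and the effect of interference cancellation.

These two issues are closely related. A signal of rate $r$ can raise the entropy at a receiver by at most $r$, however strong the signal is. A linear receiver does not use this fact, so the harm it suffers grows with the interferer's power. A receiver that does use it cannot be drawn into an unbounded power race.

### A. Summary of contributions

We keep the channel, utilities and QoS constraints of [1], and remove the restriction to linear receivers. We prove the following.

1. **Existence.** Every network has a finite-power equilibrium for every profile of rate targets (Theorem 1). No UE spends more power than it would if all other users shared its channel and it were decoded first. This bound is attained.
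2. **Stability against all codes.** The equilibrium is realized by single-user codes and successive cancellation. It withstands deviations to arbitrary codes of arbitrary length, with vanishing slack (Theorem 2).
3. **Efficiency.** Energy per bit at every equilibrium is controlled by a load in which each normalized cross gain is *capped at one*. In any metric path-loss network, this gives a nearly tight comparison with centralized scheduling that is independent of the number of users (Theorem 3).
4. **Distributed convergence.** Two algorithms converge with no assumption on the network (Proposition 2 and Theorem 4).

With linear receivers, by contrast, an equilibrium can fail to exist in a feasible network with arbitrarily small targets (Section V-A). The convergence that [1] observed on feasible instances is thus not a general property of that model.

The closest earlier work is as follows. Berry and Tse [8] defined equilibria over arbitrary codes, and we adapt their definition. They treat rate maximization with two users and determine the Gaussian equilibrium region to within one bit. Zhang and Cioffi [9] introduced iterative spectrum shaping with opportunistic multiuser detection. Zhou, Tirkkonen and Berry [10] studied two-player games with two-stage cancellation, whose one-shot version can lack a pure equilibrium.

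The rates achievable by random codes under optimal decoding are known from [11]–[13]. Our rate function restates those results, and feasibility alone, with unlimited power, follows readily from them. Staggered superposition with successive cancellation is the idea behind [14] for two-user interference channels and [15] for multiple access. We prove the multi-receiver version that we need. To our knowledge, no unconditional existence or efficiency theorem was available for the rate-constrained game.

### B. Paper outline and notation

Section II presents the model. Section III establishes feasibility, existence and efficiency. Section IV gives the algorithms, Section V works out examples, and Section VI concludes. The main proofs are in the appendices.

Logarithms are natural and rates are in nats per subcarrier use. We write $\langle x_n\rangle=N^{-1}\sum_{n=1}^N x_n$, $(x)^+=\max\{x,0\}$, and $r(A)=\sum_{j\in A}r_j$. The indicator vector of a set $A$ is $\mathbf 1_A$, and $W$ is the principal branch of the Lambert function.

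## II. System Model and Problem Formulation

### A. System model

The users $\mathcal K=\{1,\dots,K\}$ share $N$ subcarriers, and $\mathcal K_k=\mathcal K\setminus\{k\}$. Each UE has one antenna, and each access point (AP) has any finite number of antennas. On subcarrier $n$, the AP serving user $k$ receives

$$
\mathbf y_{k,n}=\sum_{j\in\mathcal K}\mathbf h_{kj,n}x_{j,n}+\mathbf z_{k,n},\qquad \mathbf z_{k,n}\sim\mathcal{CN}(\mathbf 0,\mathbf I).
$$

The noise is independent across time and subcarriers. The channel vectors are fixed and arbitrary, except that $\mathbf h_{kk,n}\ne\mathbf 0$. Several users may share an AP, and APs do not cooperate.

User $k$ spends average power $p_{k,n}$ on subcarrier $n$, and $P_k=\sum_n p_{k,n}$ in total. Define

$$
\omega_{kj,n}=\frac{|\mathbf h_{kk,n}^H\mathbf h_{kj,n}|^2}{\|\mathbf h_{kk,n}\|^2},\qquad G_{kj}=\max_n\omega_{kj,n},\qquad g_k=e^{\langle\ln\omega_{kk,n}\rangle}.
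$$

For $x>0$, let $w_k(x)$ be the water level solving $\langle(\ln(\omega_{kk,n}w))^+\rangle=x$, and put $w_k(0)=1/G_{kk}$. Without interference, the least power that supports rate $x$ is the convex increasing function

$$
Q_k(x)=\sum_n\left(w_k(x)-1/\omega_{kk,n}\right)^+ .
$$

### B. Problem formulation

User $k$ has a target $\theta_k>0$ and a circuit power $p_{c,k}\ge0$. As in [1], it maximizes

$$
u_k=\frac{r_k}{p_{c,k}+P_k}\qquad\text{subject to } r_k\ge\theta_k. \tag{1}
$$

In [1], $r_k$ is the rate of a linear receiver. Here each user may choose any code.

A *code* consists of a block length $m_k$, a deterministic encoder from $M_k$ messages to $\mathbb C^{N\times m_k}$, and a decoder. It is used in consecutive blocks with independent uniform messages, so $r_k=(\ln M_k)/(Nm_k)$. The decoder sees the output of its own AP, and knows the channels to that AP and the codebooks in use.

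A *period* is a common multiple $T$ of the block lengths. A code is *$\varepsilon$-reliable* if its message error probability, averaged over the blocks of a period, is at most $\varepsilon$.

**Definition 1.** A profile of codes is an *$(\varepsilon,\eta)$-equilibrium* of the *coding game* if, for every $k$:

- user $k$'s code is $\varepsilon$-reliable and has $r_k\ge\theta_k$;
- with the other codes fixed, no $\varepsilon$-reliable code of rate at least $\theta_k$ gives user $k$ a utility above $(1+\eta)u_k$.

## III. Game-Theoretic Resource Allocation

### A. Game-theoretic formulation of the problem

We first introduce a finite-dimensional game $\mathcal G$. Theorem 2 will show that its equilibria solve the coding game.

An action of user $k$ is a pair $\mathbf s_k=(\mathbf p_k,r_k)\in\mathbb R_+^N\times[\theta_k,\infty)$. For $A\subseteq\mathcal K$, let

$$
\Phi_k(A)=\Big\langle\ln\det\Big(\mathbf I+\sum_{j\in A}p_{j,n}\mathbf h_{kj,n}\mathbf h_{kj,n}^H\Big)\Big\rangle ,
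$$

and define

$$
\Gamma_k=\min_{A\subseteq\mathcal K_k}\big[\Phi_k(A\cup\{k\})+r(\mathcal K_k\setminus A)\big],\qquad
\Delta_k=\min_{A\subseteq\mathcal K_k}\big[\Phi_k(A)+r(\mathcal K_k\setminus A)\big],
$$

$$
R_k(\mathbf p_k;\mathbf s_{-k})=\Gamma_k-\Delta_k. \tag{2}
$$

An action is *feasible* if $r_k\le R_k$.

**Definition 2.** A profile $\mathbf s^\star$ is a *Debreu equilibrium* (DE) of $\mathcal G$ if each $\mathbf s_k^\star$ is feasible and maximizes (1) among the actions that are feasible against $\mathbf s_{-k}^\star$.

The determinant lemma gives

$$
R_k=\min_{A\subseteq\mathcal K_k}\Big[c_A+\big\langle\ln(1+\mu_n^Ap_{k,n})\big\rangle\Big]. \tag{3}
$$

Here $c_A=\Phi_k(A)+r(\mathcal K_k\setminus A)-\Delta_k\ge0$, and

$$
\mu_n^A=\mathbf h_{kk,n}^H\Big(\mathbf I+\sum_{j\in A}p_{j,n}\mathbf h_{kj,n}\mathbf h_{kj,n}^H\Big)^{-1}\mathbf h_{kk,n}\in(0,G_{kk}].
$$

Thus $R_k$ is jointly continuous and concave in $\mathbf p_k$. It increases strictly when a nonzero $\mathbf p_k$ is scaled up. Since $c_A=0$ for some $A$,

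$$
R_k\le\ln(1+G_{kk}P_k/N). \tag{4}
$$

*Remark 1.* By (3), $R_k$ is at least the rate of the best linear receiver. The two coincide when $A=\mathcal K_k$ attains $\Delta_k$. In that regime the rate function is that of [1] with optimal linear combining.

### B. Problem feasibility and equilibrium existence

Define the *effective interference* at user $k$ by

$$
\delta_k=\min_{B\subseteq\mathcal K_k}\Big\{r(B)+\Big\langle\ln\Big(1+\sum_{j\in\mathcal K_k\setminus B}\omega_{kj,n}p_{j,n}\Big)\Big\rangle\Big\}. \tag{5}
$$

Each interferer is counted either through its rate or through its power. In particular, $\delta_k\le r(\mathcal K_k)$ for all gains and powers.

**Proposition 1.** *Let $\delta\ge\delta_k$ and $r>0$. Let $\mathbf p_k$ be either of the allocations*

$$
p_{k,n}=\left(w_k(\delta+r)-1/\omega_{kk,n}\right)^+-\left(w_k(\delta)-1/\omega_{kk,n}\right)^+, \tag{6}
$$

$$
p_{k,n}=e^{\delta}(e^r-1)/g_k. \tag{7}
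$$

*Then $R_k\ge r$. Moreover, whatever codes the other users employ, user $k$ can attain every rate below $r$ with arbitrarily small error probability and no more total power than $\mathbf p_k$ uses.*

*Proof:* See Appendix A. ∎

Allocation (6) is the layer of the water-filling solution between rates $\delta$ and $\delta+r$. Taking $r=\theta_k$ and $\delta=\theta(\mathcal K_k)$ for every $k$ shows that all targets are feasible. This choice requires no knowledge of the cross gains.

Now put

$$
\bar r_k=\max\Big\{\theta_k,\;1+W\Big(\frac{p_{c,k}G_{kk}/N-1}{e}\Big)\Big\},\qquad \bar r=\sum_k\bar r_k,\qquad \bar P_k=Q_k(\bar r)-Q_k(\bar r-\bar r_k).
$$

If $p_{c,k}=0$, then $\bar r_k=\theta_k$.

**Theorem 1.** *For all channels, targets and circuit powers, $\mathcal G$ has a DE. Every DE satisfies*

$$
r_k\le\bar r_k,\qquad P_k\le Q_k(\delta_k+r_k)-Q_k(\delta_k)\le\bar P_k\qquad(k\in\mathcal K). \tag{8}
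$$

*Proof:* See Appendix B. ∎

*Remark 2.* The bound is sharp for every direct channel and all targets. Let the circuit powers vanish, and let all users have the same channel to one single-antenna AP. Give user $j$ the allocation (6) with $r=\theta_j$ and $\delta=\sum_{i<j}\theta_i$.

The chain rule gives $\Phi_j(A)\ge\theta(A)$ for all $A$. Hence $\Delta_j=\theta(\mathcal K_j)$, and every action is feasible. Any feasible deviation must keep $\Phi_j(\mathcal K)\ge\theta(\mathcal K)$. The total power already equals the least value that allows this, so the profile is a DE. Its last user spends exactly $\bar P_K$.

**Theorem 2.**

*(a) Let $\mathbf s^\star$ be a DE of $\mathcal G$. For every $\eta>0$ there is $\varepsilon_0>0$ such that, for all $\varepsilon\in(0,\varepsilon_0]$, the coding game has an $(\varepsilon,\eta)$-equilibrium whose rates and powers are within $\eta$ of $\mathbf s^\star$. Its receivers use only linear combining, single-user decoding, and subtraction of decoded codewords. It remains an equilibrium if a deviating user may share a secret random key with its decoder.*

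*(b) Every $(\varepsilon,\eta)$-equilibrium, whatever its codes, satisfies*

$$
p_{c,k}+P_k\le(1+\eta)\big[p_{c,k}+Q_k(\delta_k+r_k)-Q_k(\delta_k)\big].
$$

*Proof:* Part (a) is proved in Appendix C. For (b), consider the deviation supplied by Proposition 1 with $\delta=\delta_k$, and let $r\downarrow r_k$. ∎

### C. Equilibrium efficiency

The bound $\bar P_k$ grows exponentially with the total rate, which is unavoidable by Remark 2. In a spatially extended network, however, only the local traffic matters. Define the *energy ratio* and the *capped load* by

$$
\Lambda_k=\frac{g_kP_k}{Nr_k},\qquad \mathcal L(\mathbf r)=\max_k\sum_{j\in\mathcal K}r_j\min\{1,G_{kj}/g_j\}.
$$

For a flat direct channel, $\Lambda_k$ is the radiated energy per bit divided by its interference-free Shannon limit.

A *path-loss network* has single-antenna APs and flat gains $\omega_{kj,n}=d(t_j,b_k)^{-\alpha}$. Here $\alpha>0$, and the positions $t_j$ of UE $j$ and $b_k$ of the AP of user $k$ are distinct points of an arbitrary metric space. Multiplying the bandwidth by an integer $\beta$ means using $\beta N$ subcarriers for the same traffic, so the targets become $\theta_k/\beta$.

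**Theorem 3.**

*(a) At every DE with $\mathcal L(\mathbf r)<1$,*

$$
\max_k\Lambda_k\le\frac1{1-\mathcal L(\mathbf r)}. \tag{9}
$$

*If the circuit powers vanish, every $(\varepsilon,\eta)$-equilibrium with $\mathcal L(\mathbf r)<1-\eta$ satisfies $\max_k\Lambda_k\le1/(1-\eta-\mathcal L(\mathbf r))$.*

*(b) In a path-loss network, suppose that some allocation meets the targets with linear receivers and has $g_kP_k/(N\theta_k)\le\Lambda$ for all $k$. Then*

$$
\mathcal L(\boldsymbol\theta)\le2\cdot3^\alpha\ln\Lambda.
$$

*Consequently, if the circuit powers vanish and the bandwidth is multiplied by $\beta\ge2\cdot3^\alpha(1+\ln\Lambda)$, every DE satisfies*

$$
\max_k\Lambda_k\le1+\ln\Lambda\le\Lambda .
$$

*Proof:* See Appendix D. ∎

*Remark 3.* The allocation in (b) may be centrally optimized over all subcarrier assignments and powers. The comparison follows the resource augmentation viewpoint of Roughgarden and Tardos [16]. The capped load is a rate-weighted form of the interference measure in [17]. Section V-C shows that $\beta$ must be at least of order $\ln\Lambda/\ln\ln\Lambda$.

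## IV. DISTRIBUTED IMPLEMENTATION

The first algorithm fixes the rates at $\theta_k$ and lets UE $k$ use the same power $x_k$ on every subcarrier. Its AP feeds back one number, which depends only on the rates and received powers of the interferers.

**Algorithm 1** (power control with effective interference). Each UE $k$ repeats:

1. Receive $\delta_k$, as defined in (5), from the serving AP.
2. Set $x_k\leftarrow e^{\delta_k}(e^{\theta_k}-1)/g_k$.

If $N=1$ and the minimum in (5) is restricted to $B=\emptyset$, this is the Foschini–Miljanic iteration [2].

**Proposition 2.** *In every network, Algorithm 1 converges from every starting point to a unique fixed point. This point meets all targets, and it satisfies (9) if $\mathcal L(\boldsymbol\theta)<1$. If the updates are simultaneous and start from $\bar x_k=e^{\theta(\mathcal K_k)}(e^{\theta_k}-1)/g_k$, every iterate meets all targets.*

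*Proof:* Let $\mathcal T$ be the update map. By (5), each component of $\mathcal T$ is a minimum of geometric means of affine functions with positive constant terms and nonnegative coefficients. Hence $\mathcal T$ is positive and monotone, and $\mathcal T(\lambda\mathbf x)<\lambda\mathcal T(\mathbf x)$ for $\lambda>1$. Also $\mathcal T\le\bar{\mathbf x}$ everywhere.

Yates [3] proved that a map with these three properties, for which some $\mathbf x$ satisfies $\mathcal T(\mathbf x)\le\mathbf x$, has a unique fixed point that attracts all synchronous and totally asynchronous iterations.

By Proposition 1, every $\mathbf x\ge\mathcal T(\mathbf x)$ is feasible. Monotonicity preserves this inequality along the iterates from $\bar{\mathbf x}$. Finally, the proof of (9) uses only inequality (15) below, which holds at the fixed point. ∎

The limit of Algorithm 1 need not be a DE. To reach equilibrium, we use a randomized search of the kind studied in [18], [19]. Fix $\eta>0$ and let

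$$
\mathcal C_k=\{(\mathbf p_k,r_k):\theta_k\le r_k\le\bar r_k,\;P_k\le2\bar P_k\}.
$$

User $k$ *passes* if its action is feasible and no feasible action has utility above $(1+\eta)u_k$. Its AP can decide this from its own channels and the actions of the users it hears.

**Algorithm 2** (equilibrium search). Every UE starts in the state *searching*. In each round:

1. A searching UE draws an action uniformly from $\mathcal C_k$. A *settled* UE repeats its last action.
2. Each UE receives one bit, which says whether it passed.
3. A UE that failed becomes searching. A searching UE that passed becomes settled with probability $1/2$.

**Theorem 4.** *In every network, Algorithm 2 almost surely reaches, in finitely many rounds, a state in which all users pass and no action changes again. The number of rounds has a geometric tail.*

*Proof:* See Appendix E. ∎

*Remark 4.* Apart from its direct channel and the feedback bit, a UE needs only the scalar $\bar r$. The proof works because every *subset* of users has an equilibrium against arbitrary fixed actions of the others. It gives no polynomial bound on the number of rounds.

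## V. Worked Examples

All examples have single antennas and flat channels. In the first two, the direct gains equal one, the common target is $\theta$, and $\gamma=e^\theta-1$.

### A. With linear receivers, feasibility does not give an equilibrium

Let $K=3$ and $N\ge3$. User $k$ hears only user $k+1$ (modulo 3), with gain $a\ge1/\gamma$. Giving each user its own subcarrier meets the targets.

In the game of [1], a best response is a water-filling allocation. An equilibrium therefore satisfies

$$
p_{k,n}=(v_k-1-ap_{k+1,n})^+
$$

for some levels $v_k$. A composition of three nonincreasing maps is nonincreasing and has at most one fixed point. So the powers are the same on all subcarriers. The targets then require $p_{k,n}\ge\gamma(1+ap_{k+1,n})>p_{k+1,n}$ for all $k$, which is impossible.

Thus the linear game has no equilibrium, whatever the circuit powers and however small $\theta$ is. In $\mathcal G$, with $p_{c,k}=0$ and $a\ge1+\gamma$, the interference-free powers $p_{k,n}=\gamma$ form a DE.

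### B. Two users

Let $K=2$, $N=1$ and $p_{c,k}=0$, and let both cross gains equal $a$. By (2), the best response to power $p$ is $\gamma(1+ap)$ if $ap\le\gamma$, and $\max\{\gamma,\gamma(2+\gamma)-ap\}$ otherwise. The symmetric DE is

$$
p^\star=\begin{cases}\gamma/(1-a\gamma), & a\le1/(1+\gamma),\\ \gamma(2+\gamma)/(1+a), & 1/(1+\gamma)\le a\le1+\gamma,\\ \gamma, & a\ge1+\gamma.\end{cases}
$$

For a target of 2 b/s/Hz, so that $\gamma=3$, the equilibrium powers are as follows.

| Cross gain $a$ | 0.1 | 0.25 | 0.3 | 1/3 | 1 | $\ge4$ |
|---|---|---|---|---|---|---|
| Linear receivers | 4.29 | 12 | 30 | none | none | none |
| Game $\mathcal G$ | 4.29 | 12 | 11.54 | 11.25 | 7.5 | 3 |

Successive cancellation of one unstaggered codeword per user does not suffice when $1/\gamma\le a<1$. At an equilibrium, $p_1\le\gamma(1+ap_2)$. Hence $ap_1<\gamma(1+p_2)$, and receiver 2 cannot decode user 1 first. By symmetry, both receivers treat interference as noise, which requires $a\gamma<1$.

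### C. The bandwidth factor in Theorem 3 is nearly necessary

Suppose that $\beta\ln(8\beta)\le\rho$, and set $\Lambda=e^{2\rho}$. We construct path-loss networks that satisfy the hypothesis of Theorem 3(b), but have equilibria with arbitrarily large energy ratio after the bandwidth is multiplied by $\beta$.

Place $S$ APs at mutual distance $D$. Attach to each AP a far UE by an edge of length 1 and a near UE by an edge of length $\ell$, and use the shortest-path metric. Relative to their direct gains, these UEs reach other APs with gains $a=(D+1)^{-\alpha}$ and $a'=(\ell/(D+\ell))^\alpha$. Their targets on $N=2$ subcarriers are $1/2$ and $\rho$, and the circuit powers vanish.

Put $\chi=e^{\rho/\beta}(e^{1/(2\beta)}-1)$, so that $\chi\ge4$. Given any $I>0$, consider the flat allocation on $2\beta$ subcarriers with received signal-to-noise ratios

$$
\xi'=(1+I)(e^{\rho/\beta}-1)\quad\text{(near UE)},\qquad \xi=(1+I)\chi\quad\text{(far UE)}.
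$$

For large $S$, choose $D$ and $\ell$ so that $(S-1)(a\xi+a'\xi')=I$, with $(S-1)a'$ as small as we wish.

Each out-of-cell signal then has signal-to-noise ratio at most $I/(S-1)$, which is below its rate. So both minima in (2) are attained at sets containing all out-of-cell users. Each cell is therefore a two-user multiple-access channel with noise $1+I$. The allocation is a DE by the argument of Remark 2, and the far users have energy ratio at least $1+I$.

On the other hand, $(S-1)a<1/4$. In the original band, put all far users on one subcarrier and all near users on the other. Linear receivers then meet the targets with energy ratios below $4$ and $e^{2\rho}$, respectively. Both are at most $\Lambda$.

## VI. Conclusions and Perspectives

Once receivers may cancel interference, energy-efficient power allocation has a finite-power equilibrium for all channels and all QoS targets. This equilibrium withstands deviations to arbitrary codes, obeys a sharp power bound, and can be approached to any accuracy by a distributed procedure. On flat channels with a small capped load, every equilibrium is close to the Shannon limit in radiated energy per bit.

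The results assume static channels, long codes, and APs that know the codebooks and channels of their interferers. They do not decide feasibility for linear receivers or under prescribed power masks. Equilibria need not be unique, as reordering the users in Remark 2 shows, and we do not claim that plain best-response iteration converges. Finite block lengths, imperfect cancellation and faster equilibrium computation remain open.

## APPENDIX A

## PROOF OF PROPOSITION 1

Fix $k$, and write $\omega_n=\omega_{kk,n}$, $p_n=p_{k,n}$ and $w=w_k$. Project the output of subcarrier $n$ onto the unit vector along $\mathbf h_{kk,n}$. Over $T$ symbols this gives $Y=X+V+Z$ in $\mathbb C^d$, where $d=NT$, $V$ is the interference, and $Z$ is white noise. Let $X$ have independent $\mathcal{CN}(0,\omega_np_n)$ entries, and put $J=I(V;V+Z)/d$.

We claim that, for every $V$ of finite second moment that is independent of $(X,Z)$,

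$$
I(X;Y)/d\ge r-(J-\delta)^+. \tag{10}
$$

Write $\mathsf N(U)=e^{h(U)/d}/(\pi e)$. The entropy power inequality [20] states that $\mathsf N(U+U')\ge\mathsf N(U)+\mathsf N(U')$ for independent random vectors with densities. We have $\mathsf N(V+Z)=e^J$ and $I(X;Y)/d=\ln\mathsf N(Y)-J$. So it suffices to find $\tau\in(0,1)$ with

$$
\mathsf N(Y)\ge e^r\big(\tau e^J+(1-\tau)e^\delta\big). \tag{11}
$$

For allocation (7), $\mathsf N(X)=e^\delta(e^r-1)$, and (11) holds with $\tau=e^{-r}$.

For allocation (6), we use a noise enhancement in the spirit of [21]. Put

$$
\tau=\frac{w(\delta)}{w(\delta+r)},\quad b_n=\max\{1,\omega_nw(\delta)\},\quad c_n=\max\{1,\omega_nw(\delta+r)\},\quad \nu_n=\frac{\tau c_n}{b_n}.
$$

Then $\omega_np_n=c_n-b_n$, $\langle\ln b_n\rangle=\delta$ and $\langle\ln c_n\rangle=\delta+r$. Checking the cases $\omega_nw(\delta)\ge1$ and $\omega_nw(\delta)<1$ gives

$$
\nu_n\le1,\qquad 1+\omega_np_n=\nu_n+(1-\tau)c_n .
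$$

Thus $Y$ has the law of $V+Z'+X'$, where $Z'$ and $X'$ are independent Gaussian vectors with variances $\nu_n$ and $(1-\tau)c_n$.

Since $\nu_n\le1$, data processing gives $I(V;V+Z')\ge dJ$. Hence

$$
\mathsf N(V+Z')\ge e^{J+\langle\ln\nu_n\rangle}=\tau e^{J+r},\qquad \mathsf N(X')=(1-\tau)e^{\delta+r}.
$$

This proves (11), and therefore (10).

*The coding game.* Let $T$ be a period of the other users' codes, and let $B$ attain (5). The messages of $B$ have entropy $d\,r(B)$. Conditioning on them and applying the Gaussian maximum-entropy bound gives $J\le\delta_k\le\delta$. Successive periods form a memoryless additive-noise channel. By (10) and the channel coding theorem, all rates below $r$ are attainable.

*The game $\mathcal G$.* For $A\subseteq\mathcal K_k$, let $V$ be produced by Gaussian inputs of the users in $A$. Then $J$ equals

$$
J_A=\Big\langle\ln\Big(1+\sum_{j\in A}\omega_{kj,n}p_{j,n}\Big)\Big\rangle .
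$$

With the same set $B$,

$$
J_A-J_{A\setminus B}\le\Phi_k(A)-\Phi_k(A\setminus B)\le c_A+r(B).
$$

The first inequality is data processing for the inputs of $A\cap B$, with $A\setminus B$ treated as noise. The second follows by inserting $A\setminus B$ in the definition of $\Delta_k$.

Thus $J_A\le\delta_k+c_A\le\delta+c_A$. Projection cannot increase mutual information, so (10) gives $\langle\ln(1+\mu_n^Ap_n)\rangle\ge r-c_A$. Now (3) gives $R_k\ge r$. ∎

## APPENDIX B

## PROOF OF THEOREM 1

Fix $\mathbf s_{-k}$. The feasible set of user $k$ is closed and convex, and it is nonempty by Proposition 1. By (4), $P_k$ is bounded away from zero on this set, and its subsets $\{u_k\ge u\}$ with $u>0$ are bounded. Since $u_k$ is linear-fractional, the set $\mathcal B_k(\mathbf s_{-k})$ of best responses is nonempty, compact and convex.

*Rate bound.* A best response $(\mathbf p,r)$ of total power $P$ has $r=R_k(\mathbf p)$. Suppose that $r>\theta_k$. Then $(t\mathbf p,R_k(t\mathbf p))$ is feasible for $t$ slightly below 1.

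By (3), the left derivative of $R_k(t\mathbf p)$ at $t=1$ is

$$
\psi=\Big\langle\frac{\mu_n^Ap_n}{1+\mu_n^Ap_n}\Big\rangle
$$

for some minimizing set $A$. Optimality implies $\psi\,(p_{c,k}+P)\ge rP$. Jensen's inequality gives $\psi\le1-e^{-(r-c_A)}\le1-e^{-r}$. Together with (4),

$$
\frac r{1-e^{-r}}\le1+\frac{p_{c,k}}P\le1+\frac{p_{c,k}G_{kk}}{N(e^r-1)}.
$$

This rearranges to $(r-1)e^r+1\le p_{c,k}G_{kk}/N$. Hence $r\le\bar r_k$ in all cases.

*Power bound.* A best response has the least total power among the allocations that support its rate. Proposition 1 therefore gives

$$
P\le Q_k(\delta_k+r)-Q_k(\delta_k).
$$

If the other rates satisfy $r_j\le\bar r_j$, then $\delta_k\le\bar r-\bar r_k$. Convexity of $Q_k$ gives $P\le\bar P_k$. This proves (8).

*Closed graph.* Suppose that $\mathbf s_{-k}^i\to\mathbf s_{-k}$, $\mathbf s_k^i\to\mathbf s_k$ and $\mathbf s_k^i\in\mathcal B_k(\mathbf s_{-k}^i)$. By continuity, $\mathbf s_k$ is feasible.

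Let $(\mathbf p',r')$ be feasible against $\mathbf s_{-k}$, and let $\lambda>1$. Then $r'<R_k(\lambda\mathbf p';\mathbf s_{-k})$, so $(\lambda\mathbf p',r')$ is feasible against $\mathbf s_{-k}^i$ for large $i$. Hence $u_k(\mathbf s_k)\ge u_k(\lambda\mathbf p',r')$. Letting $\lambda\downarrow1$ shows that $\mathbf s_k\in\mathcal B_k(\mathbf s_{-k})$.

The correspondence $\prod_k\mathcal B_k$ thus maps the compact convex set $\prod_k\mathcal C_k$ into itself, with nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point, which is a DE. ∎

## APPENDIX C

## PROOF OF THEOREM 2(a)

In Steps 1–3, $\Phi_k$ and $\Delta_k$ are evaluated at $\mathbf s^\star$.

**Step 1: the codes.** Fix $k$, and put $\Xi(A)=\Phi_k(A)-r^\star(A)$ for $A\subseteq\mathcal K$. By (2),

$$
R_k-r_k^\star=\min_{A\ni k}\Xi(A)-\min_{A\not\ni k}\Xi(A).
$$

Feasibility therefore implies that some minimizer $U$ of $\Xi$ excludes $k$. Thus

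$$
\Phi_k(U\cup A)-\Phi_k(U)\ge r^\star(A)\qquad(A\subseteq\mathcal K\setminus U).
$$

Fix $\lambda>1$. For $\mathbf v\in[0,1]^K$, define the smooth concave function

$$
\Psi(\mathbf v)=\Big\langle\ln\det\Big(\mathbf I+\lambda\sum_jv_jp^\star_{j,n}\mathbf h_{kj,n}\mathbf h_{kj,n}^H\Big)\Big\rangle .
$$

Scaling all powers by $\lambda$ is equivalent to reducing the noise, and strictly increases each positive difference above. So for small $\zeta>0$ and $\rho_j=(1+\zeta)r_j^\star$,

$$
\Psi(\mathbf 1_{U\cup A})-\Psi(\mathbf 1_U)>\rho(A)\qquad(\emptyset\ne A\subseteq\mathcal K\setminus U). \tag{12}
$$

One choice of $\zeta$ works for all receivers.

Choose a large integer $L$, and then an integer $F\ge\max\{1,(L-1)/\zeta\}$. A block consists of $F+L-1$ slots of $m$ symbols each. User $j$ sends the sum of $F$ codewords, indexed by $(j,f)$ for $1\le f\le F$.

Codeword $(j,f)$ occupies slots $f,\dots,f+L-1$. It is selected from its own random codebook of $\lceil e^{mN\rho_j}\rceil$ words, with independent $\mathcal{CN}(0,\lambda p^\star_{j,n}/L)$ entries on subcarrier $n$. The overall rate lies between $r_j^\star$ and $\rho_j+o(1)$ as $m\to\infty$.

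**Step 2: successive cancellation succeeds.** Receiver $k$ treats $U$ as noise. It decodes the codewords of each other user in increasing order. We show that, until all of these have been removed, some next codeword is decodable.

For each unfinished user $j\notin U$, let $f_j$ be its first undecoded index, and put $\mathcal W_j=\{f_j,\dots,f_j+L-1\}$. The fraction of its power that remains in slot $t$ is at most

$$
v_j(t)=\min\{1,(t-f_j+1)^+/L\}.
$$

Set $v_j(t)=1$ for $j\in U$, and $v_j(t)=0$ for finished users.

Averaged over the codebooks, the other remaining codewords are independent Gaussian noise. With optimal linear combining in each slot and subcarrier, the single-user coding theorem shows that $(j,f_j)$ is decodable if $\rho_j<C_j$, where

$$
C_j=\sum_{t\in\mathcal W_j}\big[\Psi(\mathbf v(t))-\Psi(\mathbf v(t)-\mathbf e_j/L)\big]
$$

and $\mathbf e_j$ is the $j$th unit vector.

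Let $[t_0,t_1]$ be the first maximal run of consecutive slots in $\bigcup_j\mathcal W_j$. Let $A$ be the set of users whose windows lie in this run. Then

$$
\mathbf v(t_0-1)=\mathbf 1_U,\qquad \mathbf v(t_1)=\mathbf 1_{U\cup A},\qquad \mathbf v(t)-\mathbf v(t-1)=\frac1L\sum_{j\in A:\,t\in\mathcal W_j}\mathbf e_j
$$

for $t_0\le t\le t_1$.

By Taylor's theorem, the terms of $\sum_{j\in A}C_j$ that belong to slot $t$ add up to $\Psi(\mathbf v(t))-\Psi(\mathbf v(t-1))+O(L^{-2})$. The implied constant depends only on $\Psi$ and $K$. The run has at most $KL$ slots, so

$$
\sum_{j\in A}C_j\ge\Psi(\mathbf 1_{U\cup A})-\Psi(\mathbf 1_U)-O(1/L)>\rho(A)
$$

for large $L$, by (12). Hence $C_j>\rho_j$ for some $j\in A$.

This defines a decoding order that does not depend on the codebooks. A union bound over its at most $KF$ steps shows that the expected error probability tends to zero as $m\to\infty$.

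**Step 3: the entropy of the interference.** Let $V$ and $Z$ now be the unprojected interference and noise at receiver $k$ over a block of length $T=m(F+L-1)$. For fixed codebooks, put $\mathcal I_k=I(V;V+Z)/(NT)$. We show that

$$
\liminf_{m\to\infty}\mathbb E\,\mathcal I_k\ge\Delta_k/(1+\zeta). \tag{13}
$$

This is a version of the output-entropy calculation in [13].

Write $Y=V+Z$, and let $X$ be the collection of transmitted interfering codewords. Then

$$
NT\,\mathbb E\,\mathcal I_k=-\mathbb E\ln\frac{p(Y\mid\text{codebooks})}{p(Y\mid X)}.
$$

The numerator averages the likelihood over all message tuples. Group these tuples by the set $\mathcal A$ of codeword indices at which they differ from the transmitted tuple. Averaging over the unused codewords and applying Jensen's inequality gives

$$
NT\,\mathbb E\,\mathcal I_k\ge-\mathbb E\ln\sum_{\mathcal A}\exp\Big(-mN\sum_{(j,f)\notin\mathcal A}\rho_j-\imath_{\mathcal A}\Big),\qquad
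\imath_{\mathcal A}=\ln\frac{p(Y\mid X)}{p(Y\mid X_{\mathcal A^c})}.
$$

Put $A_f=\{j:(j,f)\in\mathcal A\}$, with $A_f=\emptyset$ outside $1\le f\le F$. The variable $\imath_{\mathcal A}$ is a sum of $m$ independent, identically distributed integrable terms. Each term has mean

$$
N\sum_t\Psi\Big(\frac1L\sum_{f=t-L+1}^t\mathbf 1_{A_f}\Big)\ge N\sum_{f=1}^F\Psi(\mathbf 1_{A_f})\ge N\sum_{f=1}^F\Phi_k(A_f),
$$

by concavity and because $\lambda>1$.

The number of sets $\mathcal A$ does not depend on $m$. The law of large numbers in $L^1$ therefore gives

$$
\liminf_{m\to\infty}\,(F+L-1)\,\mathbb E\,\mathcal I_k\ge\min_{\mathcal A}\sum_{f=1}^F\big[\Phi_k(A_f)+\rho(\mathcal K_k\setminus A_f)\big]\ge F\Delta_k .
$$

This proves (13).

**Step 4: deterministic codebooks.** Consider any fixed codes, with rates and powers $\mathbf s$, and let $Y_k$ be the full output at receiver $k$ over a period $T$. For $A\subseteq\mathcal K_k$, the messages of $\mathcal K_k\setminus A$ have entropy $NT\,r(\mathcal K_k\setminus A)$. Conditioning on them and using the Gaussian maximum-entropy bound gives

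$$
h(Y_k)-h(Z)\le NT\,\Gamma_k(\mathbf s). \tag{14}
$$

This holds for every input of user $k$ that is independent of the others and has powers $\mathbf p_k$. Taking $\mathbf p_k=\mathbf 0$ gives $\mathcal I_k\le\Delta_k(\mathbf s)$.

Now let $\lambda\downarrow1$ and $\zeta\downarrow0$, choosing $L$, $F$ and then $m$ large enough at each stage. The rates tend to $\mathbf r^\star$ and are never below it. In probability, the error probabilities tend to zero and the powers tend to $\mathbf p^\star$.

The variables $\mathcal I_k$ are bounded by the total rate. In probability, they are asymptotically at most $\Delta_k(\mathbf s^\star)$, and (13) gives the reverse inequality for their means. Hence $\mathcal I_k\to\Delta_k(\mathbf s^\star)$ in probability.

We can therefore select a sequence of deterministic code profiles along which all these limits hold for every $k$.

**Step 5: deviations.** Against a profile in this sequence, let user $k$ adopt any $\varepsilon$-reliable code with rate $r'$ and powers $\mathbf p'$, where $\varepsilon\le1/2$. It may use a secret key. Let $T$ be a common period. Outputs outside this period are independent of the messages and outputs inside it, given the key.

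With $H_2$ denoting binary entropy, Fano's inequality and (14) give

$$
(1-\varepsilon)r'-H_2(\varepsilon)\le\frac{h(Y_k)-h(V+Z)}{NT}\le R_k(\mathbf p';\mathbf s^\star_{-k})+o(1).
$$

The $o(1)$ term vanishes along the sequence, uniformly over all deviations. Indeed, the derivative of $\Phi_k(A)$ with respect to $p_{j,n}$ is at most $\|\mathbf h_{kj,n}\|^2/N$, whatever $\mathbf p'$ is.

Suppose that deviations with $r'\ge\theta_k$ gained a factor $1+\eta$ arbitrarily far along the sequence and for arbitrarily small $\varepsilon$. Their utilities are bounded away from zero, so (4) and the last inequality bound $(\mathbf p',r')$. A limit point is feasible against $\mathbf s_{-k}^\star$ and has utility at least $(1+\eta)u_k(\mathbf s^\star)$. This contradicts the definition of a DE.

Hence there is $\varepsilon_0>0$ such that, far enough along the sequence, no $\varepsilon_0$-reliable deviation gains a factor $1+\eta$. For any $\varepsilon\le\varepsilon_0$, a sufficiently late profile is also $\varepsilon$-reliable and within $\eta$ of $\mathbf s^\star$. ∎

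## APPENDIX D

## PROOF OF THEOREM 3

*(a)* By Proposition 1 with allocation (7), every DE satisfies

$$
g_kP_k/N\le e^{\delta_k}(e^{r_k}-1)\le r_ke^{\delta_k+r_k}. \tag{15}
$$

Choose $k$ with the largest $\Lambda_k$, and let $B=\{j\ne k:G_{kj}\ge g_j\}$. Put

$$
\mathcal L_1=r_k+r(B),\qquad \mathcal L_2=\sum_{j\in\mathcal K_k\setminus B}r_jG_{kj}/g_j .
$$

Then $\mathcal L_1+\mathcal L_2\le\mathcal L(\mathbf r)$. By (5) and Jensen's inequality, $\delta_k\le r(B)+\ln(1+\mathcal L_2\Lambda_k)$. Thus (15) gives

$$
\Lambda_k\le e^{\mathcal L_1}(1+\mathcal L_2\Lambda_k).
$$

Since $e^{-\mathcal L_1}-\mathcal L_2\ge1-\mathcal L(\mathbf r)$, we obtain (9).

In the coding game without circuit power, (15) holds with an extra factor $1+\eta$. The same argument applies, using $e^{-\mathcal L_1}/(1+\eta)\ge1-\mathcal L_1-\eta$.

*(b)* Fix the position $b$ of an AP. Put

$$
\ell_j=d(t_j,b_j),\qquad d_j=\max\{\ell_j,d(t_j,b)\},\qquad \varphi_j=3^{-\alpha}(\ell_j/d_j)^\alpha.
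$$

The load at this AP is $3^\alpha y$, where $y=\sum_j\varphi_j\theta_j$.

Number the users so that $d_1\ge\dots\ge d_K$, and write $\xi_{j,n}=g_jp_{j,n}$ for the given allocation. If $i<j$, then

$$
d(t_i,b_j)\le d(t_i,b)+d(b,t_j)+\ell_j\le3d_i.
$$

So user $i$ causes interference of at least $\varphi_i\xi_{i,n}$ at receiver $j$. Since $\varphi\ln(1+z)\le\ln(1+\varphi z)$ for $\varphi\in[0,1]$,

$$
\varphi_j\theta_j\le\Big\langle\ln\Big(1+\frac{\varphi_j\xi_{j,n}}{1+\sum_{i<j}\varphi_i\xi_{i,n}}\Big)\Big\rangle .
$$

The sum over $j$ telescopes. Jensen's inequality and $\langle\xi_{j,n}\rangle\le\Lambda\theta_j$ then give

$$
y\le\Big\langle\ln\Big(1+\sum_j\varphi_j\xi_{j,n}\Big)\Big\rangle\le\ln(1+\Lambda y).
$$

Hence $e^{y/2}\le(e^y-1)/y\le\Lambda$, which proves the load bound.

Without circuit power, the equilibrium rates in the enlarged band are $\theta_k/\beta$. Their load is at most $\ln\Lambda/(1+\ln\Lambda)$, and (9) completes the proof. ∎

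## APPENDIX E

## PROOF OF THEOREM 4

Let $U_k(\mathbf s_{-k})$ be the best-response utility. By Appendix B, $\mathcal B_k$ has a closed graph and bounded values on $\prod_{j\ne k}\mathcal C_j$, so $U_k$ is continuous there. Say that user $k$ *passes strictly* if $r_k<R_k$ and $(1+\eta)u_k>U_k$. This is an open condition relative to $\prod_j\mathcal C_j$.

Fix a nonempty set $S\subseteq\mathcal K$, and fix actions in $\mathcal C_j$ for the users outside $S$. Choose $1<\lambda<\min\{2,1+\eta\}$. Apply Kakutani's theorem on $\prod_{k\in S}\mathcal C_k$ to the correspondences

$$
\mathbf s_{-k}\mapsto\{(\lambda\mathbf p,r):(\mathbf p,r)\in\mathcal B_k(\mathbf s_{-k})\},\qquad k\in S.
$$

At a fixed point, every user in $S$ passes strictly. Independent uniform draws therefore make all users in $S$ pass strictly with positive probability.

By Fatou's lemma, this probability is lower semicontinuous in the fixed actions. By compactness, it has a lower bound $c>0$ that is valid for all $S$ and all such actions.

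Now suppose that $S$ is the set of searching users. With probability at least $c2^{-K}$, all users in $S$ pass and one of the following occurs:

- all other users also pass, and every user in $S$ settles; or
- some other user fails, and no user in $S$ settles.

In the first case the process has stopped permanently. In the second, the searching set grows strictly, which can happen at most $K-1$ times in succession.

From any state, the process therefore stops within $K$ rounds with probability at least $(c2^{-K})^K$. The geometric tail follows. ∎
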